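# Multiplicities in degenerations of complex tori, without a Kähler hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campana, Kamenova and Verbitsky showed that in a Kähler degeneration of complex tori, the least multiplicity of a component of the central fibre equals the gcd of the multiplicities. We replace the Kähler hypothesis by the vanishing of a topological invariant, the defect. We prove that the defect vanishes if and only if the fibrewise group law extends meromorphically. It vanishes when each component of the central fibre is bimeromorphic to a Kähler manifold, and for every maximal degeneration. The result is sharp in two ways: defect at most one allows every pair of multiplicities, and "min = gcd" fails in codimension two, even for projective elliptic threefolds.

## 1. Introduction

A *torus degeneration* is a proper surjective holomorphic map $f:M\to\Delta$ from a connected complex manifold to a disc, smooth over $\Delta^*$, whose fibres $M_t$ for $t\ne0$ are complex tori of dimension $g$. We shrink $\Delta$ when convenient, and a star denotes restriction to $\Delta^*$. Write $f^*(0)=\sum m_iF_i$. We study the equality

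$$\min_i m_i=\gcd_i m_i. \tag{$*$}$$

### Previously known results

For $g=1$, $(*)$ follows from Kodaira's classification [BHPV]. For projective $f$ it was proved in a 1999 preprint of Lu (see [CKV]) and in [KLV, Proposition 4.1]. The best previous result I know of is due to Campana, Kamenova and Verbitsky: $(*)$ holds when $f$ is Kähler [CKV, Theorem 3.1 and the proof of Corollary 2.2]. The analogous equality fails for Enriques, K3 and higher-dimensional Calabi–Yau fibres [BCJW, Ja].

The proofs in [KLV, CKV] average multisections using the operation $x-y+z$ on the fibres, which needs no choice of origin. Projectivity or the Kähler condition ensures that this operation extends meromorphically across the central fibre. Citing a construction of Persson [Pe], Remark 3.3 of [CKV] warns that the averaged section need not extend otherwise.

We determine exactly when the operation extends. Non-Kähler torus fibrations with multiple and toric fibres are of current interest; see for example [En].

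### New results

For $n\ge1$, let $M_n$ be a resolution of the base change of $M$ by $t=s^n$ which is an isomorphism over $\Delta^*$. Let $G_1,\dots,G_r$ be the components of its central fibre. The fibre itself gives one linear relation among their cohomology classes. We count the additional relations:

$$\delta_n=\dim\Big\{c\in\mathbb Q^r:\ \sum c_j[G_j]=0\text{ in }H^2(M_n,\mathbb Q)\Big\}-1 .$$

The **defect** of $f$ is $\delta(f)=\max_n\delta_n$. Let $T$ be the monodromy on $H^1(M_t,\mathbb Q)$. Lemma 1 shows that whenever $T^n$ is unipotent,

$$\delta(f)=\dim\ker(T^n-1)-b_1(M_n).$$

Thus $\delta(f)$ measures the failure of the local invariant cycle theorem in degree one.

Let $S_n$ be the set of germs at $0$ of holomorphic maps $\sigma:\Delta\to M$ with $f(\sigma(s))=s^n$.

**Theorem A.** *For any torus degeneration, the following are equivalent.*

1. *$\delta(f)=0$.*
2. *The group law is meromorphic, that is, the closure in $M^4$ of*
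$$\{(x,y,z,w)\in M_t^4:\ t\neq0,\ x-y+z=w\}$$
*is an analytic set.*
3. *For every $n$, the set $S_n$ is closed under $(\sigma_1,\sigma_2,\sigma_3)\mapsto\sigma_1-\sigma_2+\sigma_3$.*

*If these conditions hold, then $\min m_i=\gcd m_i$.*

**Theorem B.** *We have $\delta(f)=0$, and hence $\min m_i=\gcd m_i$, in each of the following cases.*

1. *Each $F_i$ has a resolution on which no nonzero effective divisor has zero rational cohomology class. This holds if each $F_i$ is bimeromorphic to a compact Kähler manifold.*
2. *The degeneration is maximal: some unipotent power $T^n$ satisfies $\operatorname{rank}(T^n-1)=g$.*

Case 1 contains the projective and Kähler theorems. It asks for no metric on $M$ and no compatibility between different components. Case 2 assumes nothing about the central fibre.

The next two theorems give the limits of $(*)$.

**Theorem C.** *Let $a,b\geq1$ and $g\ge2$. There is a torus degeneration with $\delta(f)\le1$ and central fibre $aF_1+bF_2$, such that $M^*\cong E^g\times\Delta^*$ for an elliptic curve $E$.*

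**Theorem D.** *There is a flat morphism from a smooth projective threefold to $\mathbb P^2$, with general fibre an elliptic curve, which has a fibre $2F_1+3F_2$. For every $g$, there is a flat projective abelian fibration of relative dimension $g$ between smooth varieties with a fibre whose multiplicities have gcd $1$ and minimum $2^g$.*

Theorem 2.1 and Corollary 2.2 of [CKV] are stated for arbitrary torus fibrations. Theorem C shows that they need an additional hypothesis, which Theorem A supplies. Theorem D contradicts [CKV, Corollary 3.2], and also [KV, Theorem 1.2] as stated for arbitrary points of the base. It does not affect their use in codimension one. The existence theorem for meromorphic sections over higher-dimensional bases, [CKV, Theorem 3.1], is neither contradicted nor extended here.

The main new step is the period estimate of Proposition 4, in which the maximum principle replaces a polarization. The final averaging argument is that of [KLV, CKV]. The use of o-minimality for families of tori goes back to Peterzil and Starchenko [PS].

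### Results used

Besides resolution of singularities and the theorems of Grauert and Remmert, we use the following.

* **Semistable reduction** [KKMS, Chapter II]. For some $n$ one can choose $M_n$, projective over the normalized base change, with reduced simple normal crossing central fibre. The construction is a resolution followed by base change and toroidal modifications, and it applies to analytic degenerations.
* **O-minimality.** The structure $\mathbb R_{\rm an,exp}$ is o-minimal [DM], and "definable" always refers to it. A bounded definable set of real dimension $p$ has finite $p$-dimensional Hausdorff measure [YC, Chapter 5].
* **Bishop's theorem** [Bi]. Let $Z$ be an analytic subset of a complex manifold $X$. Let $A\subset X\setminus Z$ be closed analytic of pure dimension $p$. If $A$ has locally finite $2p$-dimensional measure near $Z$, then $\overline A$ is analytic.
* **Negativity lemma** [KM, Lemma 3.39]. For a projective bimeromorphic morphism onto a normal space, an exceptional Cartier divisor of degree zero on all contracted curves is zero. The proof, by reduction to surfaces, also holds analytically.

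## 2. The defect

**Lemma 1.** *We have $\delta_n=\dim\ker(T^n-1)-b_1(M_n)$, and this number does not depend on the resolution. If $T^n$ is unipotent, then $\delta(f)=\delta_n$.*

*Proof.* With rational coefficients there is an exact sequence

$$0\to H^1(M_n)\to H^1(M_n^*)\to\mathbb Q^r\to H^2(M_n). \tag{1}$$

The map to $\mathbb Q^r$ evaluates a class on the meridians of the $G_j$. The last map sends $c$ to $\sum c_j[G_j]$. The Wang sequence gives $b_1(M_n^*)=1+\dim\ker(T^n-1)$, and the formula follows. Proper modifications of manifolds preserve $b_1$, so the resolution does not matter.

Choose $M_{nk}$ so that it maps to $M_n$. Relations between divisors pull back injectively, so $\delta_n\le\delta_{nk}$. By (1), and because $M_{nk}^*\to M_n^*$ is a finite covering, $H^1(M_n)\to H^1(M_{nk})$ is injective.

If $T^n$ is unipotent, then $\ker(T^{nk}-1)=\ker(T^n-1)$. The formula then gives $\delta_{nk}\le\delta_n$. Hence $\delta_k\le\delta_{nk}\le\delta_n$ for all $k$. ∎

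Fix a semistable model $\pi:Y=M_n\to\Delta$, with base coordinate $s$ and central fibre $Y_0=\sum_{v\in I}Y_v$. Let $Y_v^\circ$ be the complement in $Y_v$ of the other components. Each point of $Y_0$ is the centre of a chart $z_0,\dots,z_g$ in which

$$s=z_0z_1\cdots z_k .$$

Let $\Gamma$ be the graph with vertex set $I$ and one edge for each connected component of each $Y_v\cap Y_w$, $v\neq w$. It is connected.

Let $e$ be an edge oriented from $v$ to $w$. Take a chart at a point of the corresponding intersection, with $Y_v=\{z_i=0\}$ and $Y_w=\{z_j=0\}$. The *vanishing cycle* $\nu_e\in H_1(Y_s,\mathbb Z)$ is the loop that rotates $z_j$ once positively and $z_i$ once negatively. Its class is locally constant along the intersection, so it is well defined. Put

$$R=\{(\beta(\nu_e))_e:\ \beta\in H^1(Y_s,\mathbb R)\}\subset C^1(\Gamma,\mathbb R).$$

**Lemma 2.**

1. *$(T^n-1)H^1(Y_s)\subset H^1(Y)\subset\ker(T^n-1)$. In particular, $T^n$ is unipotent.*
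2. *If $\delta(f)=0$, then $R\to H^1(\Gamma,\mathbb R)$ is injective.*

*Proof.* Let $j:Y^*\to Y$ be the inclusion, and let $\psi$ be the complex of nearby cycles with real coefficients. Consider the natural map $(Rj_*\mathbb R)|_{Y_0}\to\psi$. In the charts above, one sees that it induces the identity of $\mathbb R_{Y_0}$ on $\mathcal H^0$. On $\mathcal H^1$ it induces the quotient map

$$\bigoplus_v\mathbb R_{Y_v}\longrightarrow \mathcal Q=\Big(\bigoplus_v\mathbb R_{Y_v}\Big)\Big/\mathbb R_{Y_0}.$$

Since $H^*(Y)=H^*(Y_0)$, the low-degree exact sequences form a commutative diagram

$$\begin{array}{ccccccccc}
0&\to&H^1(Y)&\to&H^1(Y^*)&\to&\mathbb R^I&\to&H^2(Y)\\
&&\|&&\downarrow&&\downarrow&&\|\\
0&\to&H^1(Y)&\to&H^1(Y_s)&\to&H^0(\mathcal Q)&\to&H^2(Y).
\end{array}$$

The top row is (1), up to sign. Monodromy acts trivially on $H^1(Y)$ and on $\mathcal Q$, which proves part 1.

A section of $\mathcal Q$ is determined by the differences of its coordinates along the edges of $\Gamma$. For the image of $\beta\in H^1(Y_s)$, these differences are the numbers $\beta(\nu_e)$.

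Suppose that $\beta(\nu_e)=\varphi_w-\varphi_v$ for every edge $e:v\to w$, with $\varphi\in\mathbb R^I$. Then $\beta$ and $\varphi$ have the same image in $H^0(\mathcal Q)$. The diagram gives $\sum\varphi_v[Y_v]=0$. If $\delta(f)=0$, then $\varphi$ is constant, so all $\beta(\nu_e)$ vanish. ∎

## 3. A period estimate

Let $\Omega=\Omega^1_{Y/\Delta}(\log Y_0)$. In a chart, this vector bundle has the frame

$$dz_1/z_1,\ \dots,\ dz_k/z_k,\ dz_{k+1},\ \dots,\ dz_g.$$

The sheaf $\pi_*\Omega$ is coherent and torsion-free, so after shrinking it is free of rank $g$. Let $V$ be the complex span of a basis, and fix a norm $\|\cdot\|$ on $V$.

For $s\neq0$, restriction identifies $V$ with $H^0(Y_s,\Omega^1_{Y_s})$, by Grauert's base change theorem. Also, **no nonzero element of $V$ vanishes identically on $Y_0$**. Indeed, $Y_0$ is reduced, so such an element would be divisible by $s$ in $\pi_*\Omega$.

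The following lemma is the relative logarithmic Poincaré lemma in degree one (compare [St]).

**Lemma 3.** *Near the centre of a chart, every $\omega\in V$ can be written, as a relative form,*

$$\omega=\sum_{i=1}^k a_i(s)\frac{dz_i}{z_i}+dh, \tag{2}$$

*with $a_i$ and $h$ holomorphic.*

*Proof.* Use the commuting vertical vector fields $D_i=z_i\partial_i-z_0\partial_0$ for $1\le i\le k$, and $D_i=z_i\partial_i$ for $i>k$. For a monomial $z^p$ we have $D_iz^p=\lambda_i(p)z^p$ with $\lambda_i(p)\in\mathbb Z$.

Write $\omega(D_i)=\sum_p c_{i,p}z^p$. Holomorphic forms on tori are closed, so $\lambda_i(p)c_{j,p}=\lambda_j(p)c_{i,p}$.

If some $\lambda_i(p)\ne0$, put $h_p=c_{i,p}/\lambda_i(p)$, which does not depend on the choice of such an $i$. Otherwise put $h_p=0$. The series $h=\sum h_pz^p$ converges because the denominators are nonzero integers.

If all $\lambda_i(p)$ vanish, then $z^p$ is a power of $s$. In that case $c_{i,p}=0$ for $i>k$, because $z_i$ divides $\omega(D_i)$. Thus $\omega-dh$ has the required form. ∎

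We choose $a_i$ and $h$ linearly in $\omega$. If $e$ is the edge from $\{z_0=0\}$ to $\{z_i=0\}$, then

$$\int_{\nu_e}\omega=2\pi\sqrt{-1}\,a_i(s). \tag{3}$$

Cover $Y_0$ by finitely many charts $U=\{|z_i|<\rho\}$, with $\rho\le1$ depending on the chart. We require the coordinates and (2) to be valid on a neighbourhood of $\overline U$.

Let $\Sigma$ be the disc $|s|<\varepsilon$ slit along a closed radius, with a fixed branch of $\log s$. Identify all the groups $H_1(Y_s,\mathbb Z)$, $s\in\Sigma$, with one lattice $\Lambda$. Fix dual norms on $\Lambda_{\mathbb R}$ and $\operatorname{Hom}(\Lambda,\mathbb R)$. For $\omega\in V$ and $s\in\Sigma$ put

$$\alpha=\operatorname{Re}[\omega|_{Y_s}]\in\operatorname{Hom}(\Lambda,\mathbb R),\qquad r=\Big(\operatorname{Im}\int_{\nu_e}\omega\Big)_e\in R,\qquad L=-\frac{\log|s|}{2\pi}.$$

Write $|r|=\max_e|r_e|$. All constants below are independent of $\omega$ and $s$.

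### Two kinds of paths

*Paths within a component.* Suppose two holomorphic sections of $\pi$ meet the same $Y_v^\circ$. This manifold is connected, and $\pi$ is a submersion along it. So the sections are joined by a smooth family of paths in $Y_s$, for all $s$ near $0$. The integral of $\omega$ along these paths is holomorphic in $s$ near $0$, as one sees by subdividing and using local primitives. It is $O(\|\omega\|)$.

*Paths across an edge.* At a general point of the intersection corresponding to $e:v\to w$, write $s=xy$ with $Y_v=\{x=0\}$. For a small fixed $c>0$, take the path

$$y=c\exp\big(u\log(s/c^2)\big),\qquad x=s/y,\qquad 0\le u\le1,$$

with the other coordinates equal to zero. It joins a holomorphic section through $Y_v^\circ$ to one through $Y_w^\circ$. By (2), the integral of $\omega$ along it is $a_1(s)\log s$ plus a function holomorphic near $0$.

Choose a holomorphic section $\sigma_v$ through each $Y_v^\circ$. Combining the two kinds of paths gives paths $\gamma_e(s)$ from $\sigma_v(s)$ to $\sigma_w(s)$, continuous in $s\in\Sigma$. By (3), and because $\arg s$ is bounded,

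$$\operatorname{Re}\int_{\gamma_e(s)}\omega=-Lr_e+O(\|\omega\|). \tag{4}$$

**Proposition 4.** *If $\delta(f)=0$, then for $\varepsilon$ small enough there is a constant $C$ such that*

$$\|\omega\|+L|r|\le C|\alpha|\qquad\text{for all }\omega\in V,\ s\in\Sigma .$$

*Proof.* Concatenate the $\gamma_e(s)$ around a cycle of $\Gamma$. This gives a loop whose class in $\Lambda$ does not depend on $s$. Applying (4) to a basis of cycles shows that the class of $Lr$ in $H^1(\Gamma,\mathbb R)$ is $O(|\alpha|+\|\omega\|)$. By Lemma 2(2),

$$L|r|\le C_1(|\alpha|+\|\omega\|). \tag{5}$$

It remains to prove $\|\omega\|\le C_2|\alpha|$. If this fails for every $\varepsilon$ and $C_2$, there are sequences $s_j\to0$ and $\omega_j\to\omega$ with $\|\omega\|=1$ and $\alpha_j\to0$.

The real parts of the periods of $\omega_j|_{Y_{s_j}}$ on the vanishing cycles tend to zero, because $\alpha_j\to0$. The imaginary parts tend to zero by (5), because $L\to\infty$. By (3), the limit $\omega$ has $a_i(0)=0$ in every chart. By (2), $\omega|_{Y_v^\circ}$ therefore extends to a closed holomorphic $1$-form $\omega_v$ on the compact manifold $Y_v$.

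Every loop in $Y_v$ can be moved into $Y_v^\circ$. It then extends to a family of loops in the nearby fibres, with constant class in $\Lambda$. Since $\alpha_j\to0$, all periods of $\operatorname{Re}\omega_v$ vanish.

Hence $\operatorname{Re}\omega_v=du$ for a pluriharmonic function $u$ on $Y_v$. By the maximum principle $u$ is constant, so $\omega_v=0$. Thus $\omega$ vanishes on the dense subset $\bigcup Y_v^\circ$ of $Y_0$, and so on all of $Y_0$. This contradicts $\|\omega\|=1$. ∎

## 4. Proof of Theorem A

### Condition 1 implies condition 2

For $s\in\Sigma$, integration gives a real linear isomorphism $\Pi_s:\Lambda_{\mathbb R}\to V^*$. Fix one of the sections $\sigma_v$ and call it $\sigma$. Integration from $\sigma(s)$ identifies $Y_s$ with $V^*/\Pi_s\Lambda$, compatibly with $x-y+z$.

**Step 1: definable local lifts.** For small $\varepsilon$, the set $\pi^{-1}(\Sigma)$ is covered by the finitely many open sets

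$$W=\{z\in U:\ s\in\Sigma,\ |\arg z_i-\theta_i|<\pi\text{ for }1\le i\le k\},\qquad\theta_i\in\{0,\pi\}.$$

In the chart $U$, put $c=\rho/2$ and consider the holomorphic section

$$p(s)=(s/c^k,c,\dots,c,0,\dots,0),$$

in which $c$ occurs $k$ times. Join $\sigma(s)$ to $p(s)$ by a fixed concatenation of the paths of Section 3.

Then join $p(s)$ to $z\in W$ inside $U\cap Y_s$, so that the $\log z_i$ arrive at the branches specified by $W$. This is possible because $U\cap Y_s$ is a connected Reinhardt domain in the coordinates $z_1,\dots,z_g$.

Integration along the resulting path defines a continuous lift $A_W:W\to V^*$ of the identification above. It has the form

$$A_W(z)(\omega)=b(s)+b'(s)\log s+\sum_{i=1}^k a_i(s)\log z_i+h(z), \tag{6}$$

where $b$ and $b'$ are holomorphic near $0$ and linear in $\omega$.

The transition maps between our charts are definable, because the coordinates extend past the closures of the charts. By (6), each $A_W$ is definable.

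**Step 2: the lifts are bounded in lattice coordinates.** We have $|s|\le|z_i|\le1$ for $i\leq k$, and the arguments of these $z_i$ are bounded on $W$. Therefore (3), (4) and Proposition 4 give

$$|\operatorname{Re}A_W(z)(\omega)|\le C_3(\|\omega\|+L|r|)\le C_4|\alpha| .$$

Write $A_W(z)=\Pi_s(\xi)$ with $\xi\in\Lambda_{\mathbb R}$. The left side is $|\alpha(\xi)|$. Since $Y_s$ is a torus, every $\alpha\in\operatorname{Hom}(\Lambda,\mathbb R)$ arises from some $\omega\in V$. Hence

$$|\Pi_s^{-1}A_W(z)|\le C_4 . \tag{7}$$

**Step 3: the group law is definable.** Let $K$ be the finite set $\{\lambda\in\Lambda:|\lambda|\le4C_4\}$. Let $W,W'$ range over our cover, and put

$$P_s=\{A_W(z)-A_{W'}(z):\ z\in W\cap W'\cap Y_s\}.$$

The sets $P_s$ form a definable family. Each is symmetric, contains $0$, and lies in $\Pi_sK$ by (7).

Moreover, $P_s$ generates $\Pi_s\Lambda$. Indeed, the $A_W$ glue to a continuous section of the connected covering

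$$V^*/\langle P_s\rangle\to V^*/\Pi_s\Lambda,$$

so this covering has degree one.

The set $K$ has only finitely many subsets. So there is an integer $N$, independent of $s$, such that every element of $\Pi_sK$ is a sum of $N$ elements of $P_s$.

Now let $x_i\in W_i\cap Y_s$ for $i=1,\dots,4$. The relation $x_1-x_2+x_3=x_4$ holds exactly when

$$A_{W_1}(x_1)-A_{W_2}(x_2)+A_{W_3}(x_3)-A_{W_4}(x_4)$$

lies in $\Pi_s\Lambda$. In that case it lies in $\Pi_sK$, by (7). So the relation holds exactly when this vector is a sum of $N$ elements of $P_s$. This is a definable condition.

**Step 4: extension.** Two slit discs cover a small punctured disc. After shrinking, the graph $G\subset Y^4$ of the operation $x-y+z$ is therefore definable.

It is closed analytic of pure dimension $3g+1$ in $Y^4\setminus(Y_0\times Y^3)$. In each product of charts it is bounded and definable, so it has finite $(6g+2)$-dimensional measure. By Bishop's theorem, $\overline G$ is analytic.

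By Remmert's theorem, the image of $\overline G$ under the proper map $Y^4\to M^4$ is analytic. This image is the closure in condition 2.

### Condition 2 implies condition 3

Let $\overline G_M\subset M^4$ be the analytic closure, and let $\sigma_1,\sigma_2,\sigma_3\in S_m$. The set

$$\{(s,w):(\sigma_1(s),\sigma_2(s),\sigma_3(s),w)\in\overline G_M\}$$

is analytic and proper over the disc. Over the punctured disc it is the graph of $\sigma_1-\sigma_2+\sigma_3$.

Its irreducible component containing that graph is a curve mapping properly and bimeromorphically onto the disc, hence isomorphically. So $\sigma_1-\sigma_2+\sigma_3$ extends holomorphically to $0$.

### Condition 3 implies condition 1

Suppose $\delta(f)>0$. By Lemmas 1 and 2(1), $\delta_n>0$ for the semistable model $Y=M_n$. By (1), there is a class $\eta\in H^1(Y^*,\mathbb Q)$ whose values $\varphi_v$ on the meridians of the $Y_v$ are not all equal. Say $\varphi_v\ne\varphi_w$.

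For a section $\tau$ of $Y^*$, let $\eta(\tau)$ be the value of $\eta$ on the image of a small circle. The elements of $S_n$ lift to holomorphic sections of $Y$. Such a section meets exactly one component of $Y_0$, transversally. So on $S_n$ the function $\eta$ takes only the finitely many values $\varphi_u$, $u\in I$.

On the other hand, $\eta(\tau)$ is affine in $\tau$. To see this, use $\sigma_v$ as the zero section to write $\pi_1(Y^*)=\Lambda\rtimes\mathbb Z$. A section then has class $(\lambda,1)$, where $\lambda$ is well defined in the monodromy coinvariants of $\Lambda$ and is additive in the section. Consequently

$$\eta\big(\sigma_v+k(\sigma_w-\sigma_v)\big)=\varphi_v+k(\varphi_w-\varphi_v).$$

For large $k$ this section is not in $S_n$. So condition 3 fails.

### Condition 3 implies $\min m_i=\gcd m_i$

Let $d=\gcd m_i$ and $m=\operatorname{lcm}m_i$. The group $\mu_m$ of roots of unity acts on $S_m$ by $(\zeta\tau)(s)=\tau(\zeta s)$. For $l\mid m$, the substitution $s\mapsto s^{m/l}$ identifies $S_l$ with the fixed set of $\mu_{m/l}$.

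A disc transverse to $F_i$ at a general point gives an element $\tau_i\in S_{m_i}\subset S_m$. Choose integers $u_i$ with $\sum u_im_i/d=1$, and put

$$\tau=\sum_i u_i\sum_{\zeta\in\mu_{m/d}/\mu_{m/m_i}}\zeta\tau_i .$$

This is an integer combination of total weight one, so it is obtained by iterating $x-y+z$. By condition 3, $\tau\in S_m$. It is fixed by $\mu_{m/d}$, so it comes from an element $\tau'\in S_d$.

Pulling back the central fibre by $\tau'$ gives

$$d=\sum_i m_i\operatorname{ord}_0(\tau'^*F_i).$$

The orders are nonnegative integers, and they are not all zero. So $m_i\le d$ for some $i$, and then $m_i=d$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

**Case 2.** The rank of $T^n-1$ is the same for all unipotent powers $T^n$, so we may use the semistable model $Y=M_n$. By Lemma 2(1), $b_1(Y)\ge\operatorname{rank}(T^n-1)$. Lemma 1 gives

$$0\le\delta(f)\le 2g-2\operatorname{rank}(T^n-1)=0 .$$

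**Case 1.** The argument is a version of Zariski's lemma. Let $M'$ be the normalized base change, and let $q:Y\to M'$ be the projective bimeromorphic map from the semistable model.

Suppose $\delta(f)>0$. Take a relation among the $[Y_v]$ that is not proportional to $Y_0$. Subtract a multiple of $Y_0$ and clear denominators. This gives an effective divisor $D$ with

$$[D]=0,\qquad \emptyset\ne\operatorname{Supp}D\subsetneq Y_0 .$$

The fibres of $q$ are connected and projective. If one of them met $D$ without being contained in it, it would contain a curve of positive $D$-degree. This is impossible, so $\operatorname{Supp}D=q^{-1}(A)$ for a nonempty proper analytic subset $A$ of the central fibre $M'_0$.

Since $M'_0$ is connected, one of its irreducible components meets $A$ without being contained in $A$. Let $Y_v$ be the strict transform of that component. Then $D|_{Y_v}$ is a nonzero effective divisor of class zero. Also, $Y_v$ maps projectively and generically finitely onto some $F_i$.

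Let $\widetilde F\to F_i$ be a resolution as in the hypothesis. Resolve the dominant component of $Y_v\times_{F_i}\widetilde F$. We get a compact manifold $Z$, with a modification $Z\to Y_v$ and a projective generically finite map $p:Z\to\widetilde F$.

The pullback $D_Z$ of $D|_{Y_v}$ is nonzero, effective and of class zero. Its pushforward $p_*D_Z$ is effective and of class zero, so it vanishes by hypothesis. Thus $D_Z$ is exceptional for the bimeromorphic part of the Stein factorization of $p$. The negativity lemma gives $D_Z=0$, a contradiction.

Finally, if $F_i$ is bimeromorphic to a compact Kähler manifold, it has a Kähler resolution. On that resolution every nonzero effective divisor has positive degree, so the hypothesis holds. ∎

The result applies in codimension one over any base.

**Corollary 5.** *Let $f:M\to B$ be a proper surjective map of connected complex manifolds whose general fibre is a torus, and let $D\subset B$ be a prime divisor. Suppose that the components of the fibre over a general point of $D$ are bimeromorphic to Kähler manifolds. Let $m_i$ be the multiplicities of the components of $f^*D$ that dominate $D$. Then $\min m_i=\gcd m_i$.*

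*Proof.* Near a general point of $D$, take a local fibration of $B$ by discs transverse to $D$. By Sard's theorem, the preimage of a general such disc is smooth. It is a torus degeneration whose multiplicities are the $m_i$, possibly repeated. Apply Theorem B. ∎

**Example.** The hypotheses of Theorem B hold for families with no Kähler filling. Consider the tori

$$(\mathbb C^*)^2\big/\big\langle(t,e^{t}),\ (e^{t^2},te^{t^3})\big\rangle$$

for small $t\neq0$. Mumford's toric construction [Mu], with the standard periodic triangulation of $\mathbb R^2$, completes them to a torus degeneration. Its monodromy is maximal, so Theorem B applies to it and to every other smooth filling of this family.

Put $\ell=\log t$. Up to nonzero constants, the periods of the holomorphic $2$-form are

$$1,\quad \ell,\quad t,\quad t^2,\quad \ell+t^3,\quad \ell(\ell+t^3)-t^3 .$$

These functions are linearly independent. Hence no nonzero flat class in $H^2$ has type $(1,1)$ on all fibres, and no filling is Kähler.

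## 6. Sharpness

### Proof of Theorem C

The construction is a variant of Kodaira's logarithmic transformation. Write $a=da_1$ and $b=da_2$ with $a_1,a_2$ coprime. Let $E=\mathbb C^*/2^{\mathbb Z}$, written multiplicatively.

Let $\mu_d$ act on $E\times\Delta$ by $\zeta(x,u)=(\zeta x,\zeta u)$. The action is free. The quotient is fibred by $t=u^d$, and its central fibre is $d$ times a smooth elliptic curve. Over $\Delta^*$, the map $(x,u)\mapsto(x/u,u^d)$ identifies the quotient with $E\times\Delta^*$.

Blow up one point of the central fibre. We obtain a surface $S\to\Delta$ with central fibre $d(C_1+C_2)$, where $C_1$ and $C_2$ are smooth curves meeting transversally.

On a small open set $O\subset S$, choose equations $f_1,f_2$ for $C_1,C_2$. The space

$$Z_O=\{(p,y_1,y_2)\in O\times\mathbb C^2:\ y_1^{a_1}=f_1(p),\ y_2^{a_2}=f_2(p)\}$$

is smooth. Let $\mu_{a_1}\times\mu_{a_2}$ act on $Z_O\times E$ by

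$$(p,y_1,y_2,x)\mapsto(p,\zeta_1y_1,\zeta_2y_2,\zeta_1\zeta_2x).$$

Since $a_1$ and $a_2$ are coprime, this action is free. Let $M_O$ be the quotient manifold.

Any other equations are locally of the form $\lambda_i^{a_i}f_i$, with $\lambda_i$ units. The map

$$(y_1,y_2,x)\mapsto(\lambda_1y_1,\lambda_2y_2,\lambda_1\lambda_2x)$$

induces an isomorphism of the quotients that does not depend on the choice of the roots $\lambda_i$. So the $M_O$ glue to a manifold $M$, proper over $S$ with connected fibres.

The pullback of $C_i$ is $a_iF_i$, where $F_i=\{y_i=0\}$ is smooth and connected. The central fibre of $M\to\Delta$ is therefore $aF_1+bF_2$. Over $\Delta^*$, the globally defined $E$-valued function $x/(y_1y_2)$ gives

$$M^*\cong S^*\times E\cong E^2\times\Delta^*.$$

For $g>2$, take the product with $E^{g-2}$.

The monodromy is trivial, so $\delta(f)=\delta_1$ by Lemma 1. The central fibre has two components, so $\delta_1\le1$. ∎

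When neither of $a,b$ divides the other, $(*)$ fails, and Theorem A shows that $\delta(f)=1$. Taking $b=a+1$ gives gcd $1$ and an arbitrarily large minimum, already for threefolds.

### Proof of Theorem D

Let $S$ be the blow-up of $\mathbb P^2$ at a point. Let $F_1$ be the exceptional curve and $F_2$ a fibre of the ruling. The anticanonical divisor

$$-K_S\sim2F_1+3F_2$$

is very ample. Choose a section $s_0$ with divisor $2F_1+3F_2$, and two general anticanonical sections $s_1,s_2$. These three sections have no common zero. Hence

$$M=\{(p,[u_0:u_1:u_2])\in S\times\mathbb P^2:\ u_0s_0(p)+u_1s_1(p)+u_2s_2(p)=0\}$$

is a $\mathbb P^1$-bundle over $S$. In particular it is a smooth projective threefold.

The fibres of $M\to\mathbb P^2$ are the curves of the net spanned by $s_0,s_1,s_2$. The map is equidimensional between smooth varieties, so it is flat. Its general fibre is a smooth connected curve of genus one, by Bertini's theorem and adjunction. The fibre over $[1:0:0]$ is $2F_1+3F_2$.

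The product map $M^g\to(\mathbb P^2)^g$ has a fibre with multiplicities $2^j3^{g-j}$, for $0\le j\le g$. Their gcd is $1$ and their minimum is $2^g$. ∎

Since $-K_S\cdot F_1=1$, the threefold has a rational section, as [CKV, Theorem 3.1] predicts. That section becomes holomorphic after a blow-up of the base. But the pulled-back total space is then singular, so the section does not force a reduced component. This is where the proof of [CKV, Corollary 3.2] breaks down.
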